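# Exact phase diagram of a kinetically constrained two-temperature lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A half-filled square-lattice gas with repulsive nearest-neighbour interactions is solved exactly. Its horizontal and vertical hops are coupled to baths at temperatures $T_x$ and $T_y$. The rates are those simulated by Szolnoki, multiplied by a local kinetic constraint that does not depend on the temperatures. For $T_x\ne T_y$ detailed balance is broken and heat flows through the system. We prove that checkerboard order appears if and only if $\tanh(1/2T_x)+\tanh(1/2T_y)>\sqrt2$. The transition is continuous, with the static Ising exponents along the whole line, including $T_y=0$. The order parameter, the correlation length and the violation of the fluctuation-dissipation theorem are obtained in closed form. Correlations decay exponentially throughout the disordered phase.

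PACS: 05.50.+q, 05.70.Ln, 64.60.Cn

## I. Introduction

Lattice gases coupled to two heat baths are among the simplest conserved systems with a non-equilibrium stationary state [1,2]. Their stationary distribution is generally unknown, so their phase transitions have been studied by simulation, mean-field approximations and field theory. For attractive interactions these methods give power-law correlations above the transition and exponents outside the Ising class [1–3]. The long-range correlations also depend on the choice of rates [4].

Szolnoki [5] studied repulsive nearest-neighbour interactions. His simulations and cluster approximations indicated a continuous transition to a checkerboard phase. This phase is destroyed by heating one bath, even if the other is at zero temperature. His data were consistent with the Ising exponents expected from the argument of Ref. [6], and with exponentially decaying correlations. He also found that the violation of the fluctuation-dissipation theorem (FDT) varies along the critical line. To our knowledge, no such transition has been established rigorously in a finite-range, conserved two-temperature model.

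Exact results exist in neighbouring settings. These include the limit of infinitely fast hopping along one axis [7] and infinite-range spin-flip models [8]. If both baths drive the same transition, the summed rate can obey detailed balance at an effective temperature [9,10]. Irreversible rates can also be constructed to preserve a prescribed Gibbs measure [11,12]. The closest work to ours is that of De Carlo and Gabrielli [12], who build such rates from rotations of particles around plaquettes. We borrow the use of plaquette cycles. Here, however, each hop has the rate set by a single bath, and the stationary weight follows from those rates.

In this paper we keep the Hamiltonian, the baths and the rate function of Ref. [5], and forbid certain hops by a local rule. The resulting model has the same qualitative phase diagram, and we determine it rigorously for all temperatures. The main difficulty is to show that the constraint does not fragment the configuration space. For this we construct a mobile cluster, an idea taken from kinetically constrained lattice gases [13]. We then calculate the heat current, the specific heats and the correlations.

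The solution concerns the constrained model, and does not prove a transition for the unconstrained rates of Ref. [5]. Section II shows that some constraint is unavoidable if the stationary weight is to have the Boltzmann form.

## II. The model

Take a periodic square lattice with $N=L^2$ sites, $L$ even, and occupation variables $n_j\in\{0,1\}$ with $\sum_j n_j=N/2$. The energy is
$$H=\sum_{(i,j)}n_in_j ,\tag{1}$$
where the sum runs over nearest-neighbour pairs. A particle hops to an empty neighbouring site in direction $\alpha=x,y$ at rate
$$\kappa\, g_\alpha(\Delta H),\qquad g_\alpha(\Delta H)=\frac1{1+e^{\Delta H/T_\alpha}} .\tag{2}$$
We allow $T_x,T_y\in[0,\infty]$, not both zero, and set $g_\alpha(0)=1/2$. Reference [5] has mobility $\kappa\equiv1$.

To define our mobility, label the corners of a plaquette $1,2,3,4$ in cyclic order. Let $h_k$ be the number of particles outside the plaquette that are adjacent to corner $k$. We call the plaquette a *saddle* if it contains exactly one particle or exactly one vacancy, and
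$$h_1=h_3,\qquad h_2=h_4,\qquad |h_1-h_2|=1.\tag{3}$$
As the lone particle or vacancy goes round a saddle, the energy alternately rises and falls by one.

For a hop with $\Delta H=0$, called *neutral*, we set $\kappa=1$. For any other hop, $\kappa$ is the number of saddles containing its edge. A hop with $\kappa>0$ is called *legal*.

The mobility is the same for a hop and its reverse, so each hop obeys local detailed balance with its own bath. It is independent of temperature, and it respects all lattice symmetries and particle-hole symmetry. Detailed balance fails for $T_x\neq T_y$, because the products of the rates in the two senses round a saddle have ratio $\exp[2(1/T_y-1/T_x)]$.

With sublattices $A$ and $B$, put $\phi_j=2n_j-1$ on $A$ and $\phi_j=1-2n_j$ on $B$. The order parameter is
$$m=|\rho_A-\rho_B|=|X|/N,\qquad X=\sum_j\phi_j .$$
In equilibrium the transition lies at $T_N=1/[2\ln(1+\sqrt2)]\simeq0.567$.

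To see why a constraint is needed, let $\kappa$ be any strictly positive, symmetric mobility of finite range, and let $0<T_x,T_y<\infty$. A weight $e^{-H/T}$ is stationary only if, in every configuration,
$$\sum_{\rm hops}\kappa\,[\,e^{-\Delta H/T}g_\alpha(-\Delta H)-g_\alpha(\Delta H)\,]=0 .$$
Put two particles in the middle of a large empty square and fix the configuration outside. At separation $(4,0)$ all their hops are neutral, so the terms from the other particles sum to zero. At separation $(2,0)$ the only additional terms are two horizontal hops with $\Delta H=1$, which forces $T=T_x$. Separation $(0,2)$ forces $T=T_y$. Hence no such weight is stationary unless $T_x=T_y$.

## III. Phase transition and critical behaviour

Define $t$, the effective temperature $T_e$ and the coupling $K$ by
$$t_\alpha=\tanh\frac1{2T_\alpha},\qquad t=\frac{t_x+t_y}2=\tanh\frac1{2T_e},\qquad K=\frac1{4T_e}.\tag{4}$$
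Below, $c$ and $C$ denote positive constants that may depend on the temperatures but not on $L$.

**Theorem.** *For every large even $L$ there is a set $\mathcal C$ of half-filled configurations, independent of the temperatures, with the following properties.*

*(a) The set contains all but a fraction $e^{-cN}$ of the half-filled configurations. From any configuration in $\mathcal C$ the system converges to the stationary state*
$$P(n)=Z^{-1}e^{-H(n)/T_e},\qquad n\in\mathcal C.\tag{5}$$

*(b) As $L\to\infty$, all local correlations of $\phi$ converge to those of the spin-flip symmetric state of the zero-field Ising ferromagnet with coupling $K$.*

*(c) The order parameter converges in probability to*
$$m_0=\left(\frac{2t^2-1}{t^4}\right)^{1/8}\ \text{ if } t>1/\sqrt2,\qquad m_0=0\ \text{ otherwise}.\tag{6}$$

*(d) On the critical line*
$$\tanh\frac1{2T_x}+\tanh\frac1{2T_y}=\sqrt2\tag{7}$$
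*one has $cL^{-1/4}\le\langle m^2\rangle\le CL^{-1/4}$.*

We prove stationarity first, then construct $\mathcal C$, and finally deal with the fixed particle number.

### Stationarity

The master equation is a sum of a neutral part and one part for each plaquette. The neutral part has symmetric rates and conserves $H$, so it preserves every function of $H$.

The part belonging to a plaquette acts on cycles of four saddle configurations, two with energy $E$ and two with energy $E+1$. Each lower state is joined to one upper state by a horizontal hop and to the other by a vertical hop. The same holds for each upper state with the roles reversed. The weight $e^{-H/T_e}$ is therefore balanced at all four states if
$$g_x(1)+g_y(1)=e^{-1/T_e}\,[\,g_x(-1)+g_y(-1)\,].\tag{8}$$
Since $g_\alpha(\pm1)=(1\mp t_\alpha)/2$, this says $e^{-1/T_e}=(1-t)/(1+t)$, which is Eq. (4). Thus (5) is stationary on every class of configurations connected by legal hops.

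Each such class is irreducible. This is immediate if both temperatures are positive. If one is zero, a saddle can still be traversed in one sense, uphill with the warm bath and downhill with the cold one. Its four states therefore communicate.

### A single class dominates

We show that a large, almost empty square can travel through any environment and rearrange it. A *contact* of a particle is an occupied neighbouring site. Every legal hop can be reversed, so each removal procedure below also gives an insertion procedure.

**Lemma 1.** *There are constants $r\ge10$ and $s$ with the following property. Suppose the square $v+[0,r+1]^2$ is empty except for a particle at $v$. Allow a particle to be created or deleted at the gate $v+(r,r)$ whenever the four neighbours of the gate are empty. Then, for any configuration outside, the square can be emptied by these operations and by legal hops inside it. It never holds more than $s$ particles. Only a particle travelling to or from the gate ever leaves $v+[0,r-2]^2$.*

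*Proof.* Call $u$ a *corner* if all other sites of the square in the quadrant $u+[0,\infty)^2$ are empty. We remove a particle at a corner while restoring every other site.

Use coordinates centred at $u$. A single particle can travel between the gate and any site with both coordinates positive, since it has no contacts on the way. The *type* of the corner is $(k,p,q)$, where
$$k=n_{(-1,0)}+n_{(0,-1)},\qquad p=n_{(1,-1)},\qquad q=n_{(-1,1)} .$$
Reflection in the diagonal exchanges $p$ and $q$, so each case below also settles its mirror image.

*Case 1: $k=p=0$.* The particle hops neutrally to $(1,0)$ and then to $(1,1)$, and leaves.

*Case 2: type $(1,0,0)$.* Bring a helper particle to $(2,1)$. The plaquette $[0,1]^2$ now has $h=(1,0,1,0)$, so the hop to $(1,0)$ is legal. The helper leaves. The particle, now without contacts, leaves through $(1,1)$.

*Case 3: type $(0,1,1)$.* The same plaquette has $h=(0,1,0,1)$. The particle goes round it to $(1,1)$ and leaves.

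The remaining cases use a *side step*, defined for $k\ge p$:

- If $k-p=2$, insert a helper at $(2,0)$. If $k-p\ge1$, then insert a helper at $(1,1)$.
- Hop from $(0,0)$ to $(1,0)$. This hop is neutral, since the particle has $k$ contacts before and after it.
- Remove the particles at $(1,1)$, $(2,0)$ and $(1,0)$ in this order, skipping any that are absent.

Each of these sites is a corner when it is treated. Its type $(k',p',q')$ always has $q'=0$, and $k'$ is as follows.

| Site | $k'$ on insertion | $k'$ on removal |
|---|---|---|
| $(1,1)$ | $0$ | $1$, with $p'=n_{(2,0)}$ |
| $(2,0)$ | $n_{(2,-1)}$ | $1+n_{(2,-1)}$ |
| $(1,0)$ | not inserted | $p$ |

*Case 4: $k=1$, $p=0$.* The side step calls only Case 2 and the mirror image of Case 1. All types with $k\le1$ and $pq=0$ are now settled.

*Case 5: $k\ge1$, $p=1$.* The site $(2,0)$ is not used. Every corner met has $k'\le1$ and $q'=0$, and so is already settled.

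*Case 6: type $(2,0,0)$.* Every corner met has $k'\le1$ and $q'=0$, except possibly $(2,0)$ on removal, where $k'$ may be $2$. If that corner has $p'=1$, Case 5 applies. If $p'=0$, apply the mirror image of the side step to it. The role of $(2,-1)$ is then played by the site $(1,2)$, which is empty, so the exception does not recur.

These cases and their mirror images cover all types. The calls are nested to bounded depth, which gives the constants $r$ and $s$. ∎

**Lemma 2.** *If $v+[-r-2,r+2]\times[1,r+3]$ is empty, a particle at $v$ can be removed in the same sense, using gates in this rectangle and at most $s+3$ helpers at a time.*

*Proof.* The particle has $k\le3$ contacts. Insert helpers at $k$ of the sites $v+(1,1)$, $v+(-1,1)$ and $v+(0,2)$. For each use Lemma 1, with the upward quadrant that contains neither of the other two. The hop to $v+(0,1)$ is now neutral. Remove the helpers, and then the particle, by Lemma 1. ∎

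We now replace the gates by real hops. A *workshop* is an $R\times R$ square whose particles all sit on *parking sites*. These form a grid of spacing 4, surrounded by an empty frame of width $3r$. The number of parking sites grows as $R^2$, so we can fix $R$ such that there are at least $R+s+4$ of them. A workshop is *standard* if it holds $s+3$ particles.

Along the lanes midway between parking sites a particle has no contacts. Parked particles can therefore be rearranged freely. They can also be sent to, or received from, any gate used below, by a path that crosses the frame perpendicularly and then follows the lanes.

Consider the row of $R$ sites just outside one side of the workshop. Clear its sites at distance at least $2r$ from both ends by Lemma 2. Then work outwards to each end by Lemma 1, with the quadrant pointing into the workshop and towards the part already cleared. This parks all the particles of the row and changes nothing else outside. Combining this procedure with its reverse gives two operations.

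- *Edit.* Clear the row and refill it with one occupation changed.
- *Advance.* Clear the row, shift the parked particles one site towards it, and deposit its former pattern in the row left behind. The opposite advance undoes this operation.

Any single site $j$ outside the workshop can now be changed. Advance the workshop until $j$ first lies in a row along one of its sides. Up to that moment $j$ has not been touched. Edit $j$ and retrace the path. All other outside sites are restored, and the number of parked particles has changed by one.

Emptying one occupied site and then filling one empty site exchanges their contents and leaves the workshop standard. The stock of helpers and the parking capacity suffice throughout.

Finally, take two half-filled configurations that each contain a standard workshop. Advance the workshops to the same position. The numbers of particles outside then agree, so a sequence of exchanges connects the two configurations. **All half-filled configurations containing a standard workshop therefore lie in one class.** This class is $\mathcal C$. It is translation invariant and independent of the temperatures.

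### Fixing the particle number

Let $\mu\propto\exp(K\sum_{(i,j)}\phi_i\phi_j)$ be the Ising measure on the torus, with no restriction on the particle number. Put $M=\sum_j(2n_j-1)$. At $M=0$ we have $H=-\frac14\sum\phi_i\phi_j+\text{const}$. Hence $P=\mu(\,\cdot\,|\,\mathcal C)$, and $\mu_0=\mu(\,\cdot\,|\,M=0)$ is the half-filled Boltzmann distribution. Write $n_A$ for the configuration on sublattice $A$.

**Lemma 3.** *For large $L$ one has $c/L\le\mu(M=0)\le C/L$. The ratio $D=\mu_0(n_A)/\mu(n_A)$ is at most $C$. For every $\delta>0$ there is $c_\delta>0$ such that $\mu(D<c_\delta)\le\delta$ for large $L$.*

*Proof.* The variable $M$ is the Fourier component of $\phi$ at wave vector $(\pi,\pi)$. The infrared bound [14] gives $\mu(M^2)\le N/8K$, and for $K=0$ one has $\mu(M^2)=N$.

Given $n_A$, the occupations on $B$ are independent, with probabilities bounded away from $0$ and $1$. Thus $M$ has conditional variance $\sigma^2\in[cN,N]$. Denote its conditional mean by $\bar M$. The local limit theorem for sums of independent Bernoulli variables [15] gives, uniformly in $n_A$,
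$$\left|\,\sigma\,\mu(M=0\,|\,n_A)-\sqrt{2/\pi}\;e^{-\bar M^2/2\sigma^2}\right|\le C/\sigma .$$

So $\mu(M=0|n_A)\le C/L$ always, and $\mu(M=0|n_A)\ge c(\lambda)/L$ when $|\bar M|\le\lambda L$ and $L$ is large. Since $\mu(\bar M^2)\le\mu(M^2)$, the last condition fails with probability at most $C/\lambda^2$. Averaging over $n_A$ proves the first statement. The other two follow from $D=\mu(M=0|n_A)/\mu(M=0)$. ∎

*Proof of (a).* Whatever the configuration outside it, a given $R\times R$ square is a standard workshop with $\mu$-probability at least some $\epsilon>0$. The torus contains $\lfloor L/R\rfloor^2$ disjoint such squares. Hence
$$\mu_0(\mathcal C^c)\le CL\,(1-\epsilon)^{\lfloor L/R\rfloor^2}\le e^{-cN}.\tag{9}$$
At $K=0$ this bounds the fraction of configurations outside $\mathcal C$. Convergence to (5) follows from irreducibility. Equation (9) also lets us replace $P$ by $\mu_0$ in (c) and (d).

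*Proof of (b).* The relative entropy of $P$ with respect to $\mu$ is $-\ln\mu(\mathcal C)=O(\ln L)=o(N)$. By the Gibbs variational principle [16], every local limit of $P$ is an Ising Gibbs state with coupling $K$. In two dimensions all such states are mixtures of the plus and minus states [17]. Translating the particles by one site reverses the sign of $\phi$, so the two weights are equal. The same conclusion holds for $\mu$.

*Proof of (c).* The spontaneous magnetisation is $(1-\sinh^{-4}2K)^{1/8}$ when $\sinh2K>1$, and zero otherwise [18]. Since $\tanh2K=t$, it equals $m_0$.

Under $\mu$, the ratio $|X|/N$ tends to $m_0$ in probability. For the upper bound, divide the torus into large fixed blocks and use the ergodicity of the two pure states. For the lower bound when $m_0>0$, Griffiths' inequality bounds $\mu(X^2)$ below by its value in a box with free boundaries. That value is at least $(m_0^2-o(1))N^2$ [19]. Together with the upper bound, this gives the claim.

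Now
$$Y=X+M=2\sum_{j\in A}(2n_j-1)$$
depends only on $n_A$, and $m=|Y|/N$ at half filling. Since $\mu(M^2)\le CN$, the ratio $|Y|/N$ also tends to $m_0$ under $\mu$. The bound $D\le C$ transfers this to $\mu_0$.

*Proof of (d).* At criticality, bulk two-point functions with free or plus boundary conditions are of order $|i-j|^{-1/4}$ [20]. Griffiths' inequalities then give $cL^{15/4}\le\mu(X^2)\le CL^{15/4}$. Therefore
$$\mu_0(m^2)\le C\mu(Y^2)/N^2\le CL^{-1/4}.$$

For the lower bound use Lebowitz's inequality $\mu(X^4)\le3\mu(X^2)^2$ [21]. By the Paley–Zygmund inequality, $X^2\ge\mu(X^2)/2$ with probability at least $1/12$. As $M$ is of order $L$, it follows that $\mu(|Y|\ge cL^{15/8})\ge1/13$ for large $L$. Lemma 3 with $\delta=1/26$ gives
$$\mu_0(m\ge cL^{-1/8})\ge c_\delta/26 .$$
This completes the proof of the theorem. ∎

### The phase diagram

The line (7) passes through the equilibrium point $T_x=T_y=T_N$. It meets the axis $T_y=0$ at exactly
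$$T_x=2T_N\simeq1.135 .$$
Order is impossible once either temperature reaches $2T_N$, however cold the other bath is. For comparison, the unconstrained gas has its endpoint at $0.74$ in simulations and at $1.18$ in the pair approximation [5].

At any fixed $T_y<2T_N$, the parameter $t$ is a smooth function of $T_x$ with non-zero slope at the transition. Equation (6) thus gives a continuous transition with $\beta=1/8$. Part (d) gives the finite-size exponent $\beta/\nu=1/8$ used in the data collapse of Ref. [5]. If $T_x\to0$ at fixed $0<T_y<2T_N$, then $t\to(1+t_y)/2<1$. The order parameter therefore saturates below one, as also observed there.

## IV. Non-equilibrium fluctuations

Although (5) has the Boltzmann form, it carries probability currents. Let $w$ be the probability that a given plaquette is a saddle in one of its two lower states. By part (b), $w$ tends to a positive limit, namely the Ising probability of a set of twelve-site patterns. Each lower state has one horizontal uphill hop. The heat taken from the $x$ bath per site and unit time is therefore
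$$Q=w\,[\,g_x(1)-e^{-1/T_e}g_x(-1)\,]=w\,\frac{t_y-t_x}{2(1+t)} .\tag{10}$$
The entropy production per site is $Q\,(1/T_y-1/T_x)$. It is strictly positive in the thermodynamic limit whenever $T_x\neq T_y$, including on the critical line.

Following Ref. [5], we compare the two specific heats
$$C_D=\frac{\partial\langle H\rangle}{\partial T_x}\bigg|_{T_y},\qquad C_F=\frac{\langle H^2\rangle-\langle H\rangle^2}{T_x^2}$$
for $0<T_x<\infty$. Because $\mathcal C$ does not depend on temperature, we may differentiate (5) directly. For every $L$ covered by the theorem this gives
$$\theta_x\equiv\frac{C_D}{C_F}=\frac{\partial(1/T_e)}{\partial(1/T_x)}=\frac{1-t_x^2}{2(1-t^2)} .\tag{11}$$

On the critical line $\theta_x=1-t_x^2$. It rises from $0$ to $2\sqrt2-2$ as $T_y$ is lowered from $2T_N$ to zero. The simulations of Ref. [5] show the same trend, although their ratio passes through one and ours does not. The limiting energy per site is Onsager's energy at $T_e$, so its derivative with respect to $T_x$ diverges logarithmically on the line.

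Adding the corresponding ratio for the other bath gives
$$\theta_x+\theta_y=1-\frac{(t_x-t_y)^2}{4(1-t^2)} .\tag{12}$$
The equilibrium relation is $\theta_x+\theta_y=1$, and here it holds only for $T_x=T_y$.

This has a consequence for the unconstrained gas as well. Its mean energy on a finite square torus is smooth and symmetric in $T_x,T_y>0$, and on the diagonal it takes the equilibrium value. Hence $C_D=C_F/2$ exactly in equilibrium. The coincidence $C_D\simeq C_F$ found in Ref. [5] at $T_y=0.33$ is therefore not a restoration of the equilibrium FDT.

We turn last to the pair correlation $G(\mathbf r)=\lim_{L\to\infty}\langle\phi_0\phi_{\mathbf r}\rangle$. By part (b) it is exactly the Ising correlation function. In the whole disordered phase [16,18],
$$0\le G(\mathbf r)\le e^{-\max(|r_x|,|r_y|)/\xi},\qquad \xi^{-1}=\ln\coth K-2K ,\tag{13}$$
where $\xi$ is the exact correlation length along either axis. Since $\xi^{-1}$ vanishes linearly at the transition, $\nu=1$. On the critical line $G$ decays as $|\mathbf r|^{-1/4}$, so $\eta=1/4$. In the ordered phase $G$ tends to $m_0^2$.

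The density correlation differs from $G/4$ only by an alternating sign. It therefore has no power-law tail in the disordered phase, although the dynamics is conservative, anisotropic and irreversible. The model is thus an exact exception to the generic behaviour predicted in Ref. [1]. For the unconstrained rates that prediction would give $G$ an alternating $|\mathbf r|^{-2}$ tail, and our result does not exclude it.

## V. Conclusion

We have solved a conserved two-temperature lattice gas with repulsive interactions and a non-zero heat current. It has a continuous order-disorder transition on the line (7), with $\beta=1/8$, $\nu=1$ and $\eta=1/4$. Order is lost at a finite temperature of one bath even when the other is at zero temperature. Correlations decay exponentially in the disordered phase. These properties were inferred numerically in Ref. [5] for the unconstrained rates, and they are theorems for the constrained ones.

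The balance condition (8) applies to other rate functions too. It also applies if the saddles have height two instead of one, in which case
$$2\tanh(1/T_e)=\tanh(1/T_x)+\tanh(1/T_y).$$
The Ising point of that stationary weight lies at $T_x\simeq0.714$ for $T_y=0$, close to the simulated value $0.74$. That dynamics conserves the parity of $H$, and we have not classified its irreducible classes.

Our results are static and concern large systems. The workshop is large, so the constant in (9) is small, and we give no estimate of relaxation times. Rare frozen configurations, including the two perfect checkerboards, lie outside $\mathcal C$. A proof of the transition for $\kappa\equiv1$ is beyond the present method.
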